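\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Cov{\mathrm{Cov}}
\def\Tr{\operatorname{Tr}}
\def\tr{\operatorname{tr}}
\def\hbeta{\hat{\beta}}
\def\hSigma{\hat{\Sigma}}
\def\hH{\widehat{H}}
\def\hG{\widehat{G}}
\def\cB{\mathcal{B}}
\def\cV{\mathcal{V}}
\def\eps{\varepsilon}
\def\Op{O_{\prec}}

\title{A Short Proof of the Risk Formula for\\
High-Dimensional Ridgeless Least Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hastie, Montanari, Rosset and Tibshirani approximated the bias and variance of
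minimum $\ell_2$ norm least squares interpolation, for a general feature
covariance and any coefficient vector, with error $n^{-1/7}$. Their argument
rests on the anisotropic local law. We give a short proof that uses only the
Sherman--Morrison formula, a moment bound for quadratic forms, and Burkholder's
inequality. It needs no result on the spectrum of a random matrix, no
differentiation of an approximation, and no stability theory for the fixed point
equation. The same proof gives their theorem on ridge regression. For the
interpolator, it improves the error to $n^{-1/2+\eps}$ and removes the lower
bound on the smallest population eigenvalue.
\end{abstract}

\section{Introduction}

When a linear model has more features than observations, least squares can fit
the training responses exactly, and the exact fit of smallest norm often predicts
well. This estimator has become a standard test case in the theory of
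overparametrized learning, largely because its risk can be computed.

The setting is as follows. We observe $n$ i.i.d.\ pairs
$(x_i,y_i)\in\R^p\times\R$ with
\begin{equation}
\label{eq:model}
y_i = x_i^T\beta+\epsilon_i,\qquad x_i=\Sigma^{1/2}z_i,\qquad i=1,\ldots,n.
\end{equation}
The entries of $z_i$ are independent and standardized. The noise $\epsilon_i$ is
independent of $x_i$, with mean zero and variance $\sigma^2$. For $p\asymp n$,
\citet{hastie} proved that the bias and variance of the minimum norm (min-norm)
interpolator lie close to explicit functions of $(\Sigma,\beta)$. This is their
Theorem~2, and their Theorem~5 is its counterpart for ridge regression. In this
paper we prove both by one elementary argument. Their results on
cross-validation and on nonlinear features are separate statements, which we do
not revisit.

\subsection{Summary of results}

Theorem~\ref{thm:minnorm} below treats min-norm regression, and
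Theorem~\ref{thm:ridge} treats ridge regression with penalty $\lambda$. Each has
weaker hypotheses than the corresponding theorem of \citet{hastie}, and an error
bound that is at least as good.

Let $\hSigma$ be the sample covariance and
$P=\lambda(\hSigma+\lambda I)^{-1}$. The bias is $\beta^TP\Sigma P\beta$. The
Sherman--Morrison formula writes $I-P$ as a sum of $n$ rank-one terms. We take
the expectation of this identity, and of the same identity multiplied by
$P\Sigma$, and find
\[
\E P\approx Q=(I+\Sigma/\kappa)^{-1},\qquad
\E[P\Sigma P]\approx(1+\nu)\,\Sigma Q^2 .
\]
Here $\kappa$ and $\nu$ are scalars, and $\sigma^2\nu$ approximates the
variance. Three observations keep the rest of the proof short.

\paragraph{The effective penalty} Computing $\Tr[(I-Q)(I-P)]$ in two ways gives
an exact formula for the ratio between $\kappa$ and the harmonic mean of the
Sherman--Morrison denominators. The error in $\kappa$ can be read from this
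formula, so no perturbed fixed point equation has to be solved.

\paragraph{The variance} The trace of $\Sigma(P-P^2)$ is a known multiple of the
variance. This turns the trace of the second approximation above into a linear
equation for $\nu$. The variance thus needs no analysis of its own.

\paragraph{The ridgeless limit} All we use about the spectrum of $P$ is that
$0\preceq P\preceq I$ and $\Tr P\ge p-n$. Both facts hold for every design and
every $\lambda$. For $p>n$ our bounds are therefore uniform in $\lambda$, and we
can let $\lambda\to0$ with $n$ fixed. The smallest singular value of the design
never enters.

\subsection{Related work}

\citet{hastie} apply the anisotropic local law of \citet{knowles} to a family of
perturbed covariances. They recover the bias as a derivative along this family,
by means of high-order finite differences and bounds on the derivatives of the
fixed point. A bound on the smallest singular value then lets them compare the
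interpolator with ridge regression at a small penalty. Asymptotic versions of
the formulas appear in \citet{dobriban}, \citet{wu}, \citet{richards} and
\citet{bach}. These start from limit theorems for the resolvent, such as those of
\citet{ledoit} and \citet{rubio}, and give no rate.

There are other non-asymptotic proofs, which establish more than we do in
several directions, with longer arguments and stronger tail assumptions.
\citet{cheng} obtain dimension-free multiplicative bounds for sub-Gaussian or
convexly concentrated features. They add the samples one at a time and then
differentiate. \citet{han} describe the distribution of the estimator for
sub-Gaussian designs, using Gaussian comparison and universality. Like us, they
need only the average of the inverse eigenvalues of $\Sigma$ to be bounded.

Three papers are closest to ours in method. \citet{louart} compute the
expectation of a product of two resolvents by leave-one-out, at fixed
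$\lambda>0$. \citet{misiakiewicz} combine leave-one-out and martingale estimates
to approximate the ridge risk with rate $n^{-1/2}$, up to logarithms. Their
bounds deteriorate as $\lambda\to0$ unless the tail of the spectrum has effective
rank much larger than $n$, which is impossible when $p\asymp n$.
\citet{derezinski} work directly with the projection onto the null space of the
design, and compute its expectation from the case $\lambda=0$ of our identity
\eqref{eq:first}. Their theorem does not cover the second-order quantity that
gives the risk.

The general scheme, a rank-one expansion for the mean and a martingale for the
fluctuation, is classical \citep{silverstein,bai}; see \citet{yaskov} for a short
version in the isotropic case. The relation between $P-P^2$ and the variance is
also standard. \citet{bach}, for example, uses it to find the variance once the
second-order approximation is known, whereas we use it to complete that
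approximation. Our contribution is the arrangement described above, which lets
these tools prove the full theorem.

\subsection{Outline}

Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:correlated}
and~\ref{sec:ridge} state the two theorems, and Appendices~\ref{app:ridge}
and~\ref{app:minnorm} prove them. Appendix~\ref{app:formulas} checks that our
ridge formulas agree with those of \citet{hastie}.

\section{Preliminaries}
\label{sec:prelim}

We write $\gamma=p/n$ and $\tr A=n^{-1}\Tr A$, so that $\tr I=\gamma$ for the
$p\times p$ identity. The operator norm is denoted by $\|A\|$.

\subsection{Data model and risk}

Let $X\in\R^{n\times p}$ have rows $x_i$, let $y=(y_1,\ldots,y_n)$, and put
$\hSigma=X^TX/n$. The prediction risk of an estimator $\hbeta$, given the design,
is
\[
R_X(\hbeta;\beta)=\E\big[\|\Sigma^{1/2}(\hbeta-\beta)\|_2^2\,\big|\,X\big]
=\underbrace{\|\Sigma^{1/2}(\E(\hbeta|X)-\beta)\|_2^2}_{B_X(\hbeta;\beta)}
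+\underbrace{\Tr[\Sigma\,\Cov(\hbeta|X)]}_{V_X(\hbeta;\beta)} .
\]
We call the two terms the bias and the variance.

\subsection{Ridgeless least squares}

The ridge estimator with penalty $\lambda>0$ and the min-norm estimator are
\[
\hbeta_\lambda=(X^TX+n\lambda I)^{-1}X^Ty,\qquad \hbeta=(X^TX)^+X^Ty .
\]
For every $X$, whatever its rank, the matrix that multiplies $y$ in the first
formula converges to the one in the second as $\lambda\to0$. Hence the bias and
variance of $\hbeta_\lambda$ converge to those of $\hbeta$.

\subsection{Bias and variance}

For $\lambda>0$, define
\[
P=\lambda(\hSigma+\lambda I)^{-1},\qquad W=P\Sigma P .
\]
Since $\E(\hbeta_\lambda|X)=(I-P)\beta$ and
$\Cov(\hbeta_\lambda|X)=\sigma^2\hSigma(\hSigma+\lambda I)^{-2}/n$, we have
\begin{equation}
\label{eq:BV}
B_X(\hbeta_\lambda;\beta)=\beta^TW\beta,\qquad
V_X(\hbeta_\lambda;\beta)=\sigma^2\tr\big(\Sigma\hSigma(\hSigma+\lambda I)^{-2}\big)
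=\frac{\sigma^2}{\lambda}\big(\tr(\Sigma P)-\tr W\big).
\end{equation}

\section{Correlated features}
\label{sec:correlated}

Let $\Sigma$ have eigenvalues $s_1\ge\cdots\ge s_p>0$ and orthonormal
eigenvectors $v_1,\ldots,v_p$. For $\beta\neq0$, define the probability measures
\[
\hH_n=\frac1p\sum_{j=1}^p\delta_{s_j},\qquad
\hG_n=\frac{1}{\|\beta\|_2^2}\sum_{j=1}^p(v_j^T\beta)^2\,\delta_{s_j}.
\]
We work under the assumption of \citet{hastie}.

\begin{assumption}
\label{ass:main}
For constants $M$ and $\{C_k\}_{k\ge2}$, the following hold.
\begin{enumerate}
\item[$(a)$] The entries $z_{ij}$ of $z_i$ are independent, possibly with
different laws, and satisfy $\E z_{ij}=0$, $\E z_{ij}^2=1$ and
$\E|z_{ij}|^k\le C_k$ for all $k\ge2$.
\item[$(b)$] $s_1\le M$ and $\int s^{-1}\,d\hH_n(s)\le M$.
\item[$(c)$] $1/M\le\gamma\le M$ and $|\gamma-1|\ge1/M$.
\end{enumerate}
\end{assumption}

\begin{definition}[Predicted bias and variance: min-norm regression]
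\label{def:minnorm}
For $\gamma>1$, let $c_0$ be the unique positive solution of
\begin{equation}
\label{eq:c0}
1-\frac1\gamma=\int\frac{1}{1+c_0\gamma s}\,d\hH_n(s).
\end{equation}
Set
\[
\rho_0=1+\gamma c_0\,
\frac{\int s^2(1+c_0\gamma s)^{-2}\,d\hH_n(s)}{\int s(1+c_0\gamma s)^{-2}\,d\hH_n(s)},
\qquad
\cB=\rho_0\|\beta\|_2^2\int\frac{s\,d\hG_n(s)}{(1+c_0\gamma s)^2},
\qquad
\cV=\sigma^2(\rho_0-1).
\]
\end{definition}

\begin{theorem}
\label{thm:minnorm}
Consider the model \eqref{eq:model} under Assumption~\ref{ass:main}, with $p>n$.
For any $D,\eps>0$ there is a constant $C=C(M,\{C_k\},D,\eps)$ such that, with
probability at least $1-Cn^{-D}$,
\[
\big|B_X(\hbeta;\beta)-\cB\big|\le\frac{\|\beta\|_2^2}{n^{1/2-\eps}},\qquad
\big|V_X(\hbeta;\beta)-\cV\big|\le\frac{\sigma^2}{n^{1/2-\eps}} .
\]
\end{theorem}

The proof is in Appendix~\ref{app:minnorm}.

\begin{remark}
Theorem~2 of \citet{hastie} assumes in addition that $s_p>1/M$, and has error
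$n^{-1/7}$. It too concerns $p>n$, since \eqref{eq:c0} has no non-negative
solution otherwise. In the arXiv version that we follow, their Definition~1
prints $\cV$ without the factor $c_0$. This is a misprint. For $\Sigma=I$ the
factor is needed to recover the variance $\sigma^2/(\gamma-1)$ of their
Theorem~1, and it is present in their formula for the latent space model.
\end{remark}

\section{Ridge regularization}
\label{sec:ridge}

The predictions for ridge regression are simplest in terms of an effective
penalty $\kappa$, as in \citet{cheng} and \citet{bach}.

\begin{definition}[Predicted bias and variance: ridge regression]
\label{def:ridge}
Suppose that $\lambda>0$, or that $\lambda=0$ and $\gamma>1$. Let
$\kappa=\kappa(\lambda)$ be the unique positive solution of
\begin{equation}
\label{eq:kappa}
\frac{\lambda}{\kappa}+\tr\big(\Sigma(\Sigma+\kappa I)^{-1}\big)=1 .
\end{equation}
(The left side decreases strictly in $\kappa$, from a value above $1$ to $0$.)
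Set
\[
Q=(I+\Sigma/\kappa)^{-1},\qquad
\rho=\frac{\kappa}{\lambda+\tr(\Sigma Q^2)},\qquad
\cB(\lambda)=\rho\,\beta^T\Sigma Q^2\beta,\qquad
\cV(\lambda)=\sigma^2(\rho-1).
\]
\end{definition}

\begin{theorem}
\label{thm:ridge}
Consider the model \eqref{eq:model} under Assumption~\ref{ass:main}, with
$0<\lambda\le M$. Suppose that either $p>n$ or $\max(\lambda,s_p)\ge1/M$. For any
$D,\eps>0$ there is a constant $C=C(M,\{C_k\},D,\eps)$, not depending on
$\lambda$, such that with probability at least $1-Cn^{-D}$,
\[
\big|B_X(\hbeta_\lambda;\beta)-\cB(\lambda)\big|
\le\frac{\|\beta\|_2^2}{\kappa\,n^{1/2-\eps}},\qquad
\big|V_X(\hbeta_\lambda;\beta)-\cV(\lambda)\big|
\le\frac{\sigma^2}{\kappa^2\,n^{1/2-\eps}} .
\]
Moreover $\kappa\ge\lambda$, and $\kappa\ge M^{-3}$ when $p>n$.
\end{theorem}

The proof is in Appendix~\ref{app:ridge}. Replacing $\kappa$ by $\lambda$ in the
error bounds gives Theorem~5 of \citet{hastie}, without their condition
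$\lambda>n^{-2/3+1/M}$.

\appendix

\section{Proofs: Risk of ridge regression}
\label{app:ridge}

We assume the hypotheses of Theorem~\ref{thm:ridge}. By homogeneity we take
$\|\beta\|_2=\sigma=1$, and we write $B$ and $V$ for the two quantities in
\eqref{eq:BV}. Put
\[
\delta=\frac{1}{\kappa\sqrt n}.
\]
For Theorem~\ref{thm:minnorm} only the case $p>n$ matters. There $\kappa$ is
bounded above and below, and every power of $\kappa$ in an error term can be
ignored.

\subsection{Preliminaries}

Constants $K$ depend only on $M$. Constants $K_q$ may also depend on $q$ and
$\{C_k\}$. Following \citet{erdos}, we write $\xi\prec\alpha$, or
$\xi=\Op(\alpha)$, if for all $\eps,D>0$,
\[
\P(|\xi|>n^\eps\alpha)\le n^{-D}\qquad\text{for }n\ge n_0(M,\{C_k\},\eps,D).
\]
Thus all such bounds are uniform in $\lambda$, in the sample index $i$, and in
any nonrandom unit vectors that appear. For a nonrandom matrix, the notation
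refers to its operator norm. The relation is preserved by sums, by products, and
by maxima over at most $Mn$ terms. If $\|\xi\|_{L^q}\prec\alpha$ for each $q$,
then $\xi\prec\alpha$ by Markov's inequality. Conversely,
\begin{equation}
\label{eq:moments}
\xi\prec\alpha\ \text{ and }\ \|\xi\|_{L^q}\le K_q\,n\alpha\ \text{ for all }q
\quad\Longrightarrow\quad \|\xi\|_{L^q}\prec\alpha\ \text{ for each }q,
\end{equation}
because $\E|\xi|^q\le(n^\eps\alpha)^q+\|\xi\|_{L^{2q}}^q\,
\P(|\xi|>n^\eps\alpha)^{1/2}$.

We use two classical inequalities, both for $q\ge2$. The first is
$\|z_i^TAz_i-\Tr A\|_{L^q}\le K_q\|A\|_F$, valid for any nonrandom matrix $A$
under Assumption~\ref{ass:main}$(a)$ \citep[Lemma~B.26]{bai}. If $A$ and $u$ are
independent of $x_i$ and have norm at most $K$, then conditioning on them (and
using the matrix $uu^T$ for the second bound) gives
\begin{equation}
\label{eq:quad}
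x_i^TAx_i/n=\tr(\Sigma A)+\Op(n^{-1/2}),\qquad \|u^Tx_i\|_{L^q}\le K_q .
\end{equation}
The second is the inequality
$\|\sum_i\Delta_i\|_{L^q}^2\le K_q\sum_i\|\Delta_i\|_{L^q}^2$ for martingale
differences \citep{burkholder}. Let $f$ be a function of $X$, and let $f_i$ be a
function of $X$ that does not depend on $x_i$. With
$\E_i=\E(\,\cdot\,|x_1,\ldots,x_i)$, the martingale differences of $f$ are
$(\E_i-\E_{i-1})(f-f_i)$. Hence
\begin{equation}
\label{eq:burk}
\|f-\E f\|_{L^q}\le K_q\sqrt n\,\max_i\|f-f_i\|_{L^q}.
\end{equation}

We also need some bounds that hold for every design. Since
$I-Q=\Sigma Q/\kappa$, equation \eqref{eq:kappa} says that
\begin{equation}
\label{eq:fixed}
\tr(I-Q)=1-\lambda/\kappa,\qquad\text{or equivalently}\qquad
\kappa=\lambda+\tr(\Sigma Q).
\end{equation}

\begin{lemma}
\label{lem:det}
We have $\lambda\le\kappa\le K$, $\|\Sigma Q\|\le\kappa$ and $\|Q\|\le K\kappa$.
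If $p<n$ then $\lambda\ge\kappa/M$, and if $p>n$ then $\kappa\ge M^{-3}$. In both
cases,
\begin{equation}
\label{eq:lower}
\lambda+\tr(\Sigma QA)\ge\kappa/K\qquad\text{for }A=P\text{ and }A=Q .
\end{equation}
\end{lemma}

\begin{proof}
The bounds $\lambda\le\kappa\le M+M^2$ and $\|\Sigma Q\|\le\kappa$ follow from
\eqref{eq:fixed} and $0\preceq Q\preceq I$. If $p<n$, then
$\lambda/\kappa\ge1-\gamma\ge1/M$ by \eqref{eq:fixed}, and \eqref{eq:lower}
follows.

Let $p>n$. Then $\tr A\ge\gamma-1\ge1/M$. For $A=Q$ this is \eqref{eq:fixed}, and
for $A=P$ it holds because $P$ acts as the identity on the null space of $X$. In
particular $1/M\le\tr Q\le\kappa\tr\Sigma^{-1}\le\kappa M^2$. Since
$0\preceq A\preceq I$ and $(\Sigma Q)^{-1}=\Sigma^{-1}+I/\kappa$, the
Cauchy--Schwarz inequality gives
\[
M^{-2}\le(\tr A)^2\le\tr(\Sigma QA)\,\tr\big((\Sigma Q)^{-1}A\big)
\le\tr(\Sigma QA)\,(M^2+M/\kappa),
\]
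which proves \eqref{eq:lower}. Finally, $\|Q\|=\kappa/(\kappa+s_p)$, and
$\kappa+s_p\ge M^{-3}$ under either hypothesis of the theorem.
\end{proof}

\subsection{Leave-one-out identities}

Define
\[
P_i=\lambda\Big(\hSigma-\frac{x_ix_i^T}{n}+\lambda I\Big)^{-1},\qquad
W_i=P_i\Sigma P_i,\qquad
d_i=\lambda+\frac{x_i^TP_ix_i}{n},\qquad
\nu_i=\frac{x_i^TW_ix_i}{n\,d_i^2}.
\]
The matrices $P_i$ and $W_i$ are independent of $x_i$. We have
$0\preceq P\preceq P_i\preceq I$, so $W_i\preceq MP_i$ and $\nu_i\le M/d_i$. The
Sherman--Morrison formula gives
\begin{equation}
\label{eq:SM}
P_i-P=\frac{P_ix_ix_i^TP_i}{n\,d_i},\qquad
(\hSigma+\lambda I)^{-1}x_i=\frac{P_ix_i}{d_i}.
\end{equation}
As $P_i-P$ has rank and norm at most one, any matrix $A$ satisfies
\begin{equation}
\label{eq:rank}
|\tr(A(P_i-P))|\le\|A\|/n,\qquad |\tr(A(W_i-W))|\le2M\|A\|/n .
\end{equation}

Now substitute $\hSigma=n^{-1}\sum_ix_ix_i^T$ in
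$I-P=(\hSigma+\lambda I)^{-1}\hSigma$ and in the formula \eqref{eq:BV} for $V$.
By \eqref{eq:SM},
\begin{equation}
\label{eq:first}
I-P=\frac1n\sum_{i=1}^n\frac{P_i}{d_i}\,x_ix_i^T,\qquad\qquad
V=\frac1n\sum_{i=1}^n\nu_i .
\end{equation}
Also by \eqref{eq:SM}, $P\Sigma P_ix_i=W_ix_i-\nu_id_iP_ix_i$. Multiplying the
first identity in \eqref{eq:first} on the left by $P\Sigma$ therefore gives
\begin{equation}
\label{eq:second}
P\Sigma-W=\frac1n\sum_{i=1}^n\Big(\frac{W_i}{d_i}-\nu_iP_i\Big)x_ix_i^T .
\end{equation}
The next two lemmas allow us to replace $d_i$ and $\nu_i$ by constants.

\subsection{The denominators}

\begin{lemma}
\label{lem:denom}
Both $d_i$ and $\lambda+\tr(\Sigma P)$ equal $\kappa+\Op(n^{-1/2})$. Moreover,
\[
1/d_i\prec1/\kappa,\qquad \nu_i\prec1/\kappa,\qquad
1/d_i=1/\kappa+\Op(\delta/\kappa).
\]
\end{lemma}

\begin{proof}
Put $a=\tr(\Sigma QP)$. By \eqref{eq:quad} and \eqref{eq:rank},
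\[
d_i=\lambda+\tr(\Sigma P)+\Op(n^{-1/2}),\qquad
x_i^TQP_ix_i/n=a+\xi_i,\quad \xi_i\prec n^{-1/2}.
\]
Let $h$ be the harmonic mean of the $d_i$. It lies between the smallest and the
largest of them, so for the first claim it suffices to show that
$h-\kappa\prec n^{-1/2}$. We compute one trace in two ways. Using
\eqref{eq:first} for $I-P$,
\[
\tr\big[(I-Q)(I-P)\big]=\frac1n\sum_{i=1}^n\frac{(d_i-\lambda)-(a+\xi_i)}{d_i}
=1-\frac{\lambda+a+\xi}{h},
\]
where $\xi$ is the average of the $\xi_i$ with weights $h/(nd_i)$. Using
\eqref{eq:fixed} and $I-Q=\Sigma Q/\kappa$ instead,
\[
\tr\big[(I-Q)(I-P)\big]=1-\frac{\lambda+a}{\kappa}.
\]
Hence $h-\kappa=\kappa\,\xi/(\lambda+a)$, and \eqref{eq:lower} gives
$|h-\kappa|\le K\max_i|\xi_i|\prec n^{-1/2}$.

If $p>n$, the first claim and $\kappa\ge M^{-3}$ imply $1/d_i\prec1/\kappa$. If
$p<n$, this holds because $d_i\ge\lambda\ge\kappa/M$. The last two claims follow
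from $\nu_i\le M/d_i$ and $1/d_i-1/\kappa=(\kappa-d_i)/(\kappa d_i)$.
\end{proof}

\subsection{Concentration}

\begin{lemma}
\label{lem:conc}
Let $u$ be a nonrandom unit vector, and put $\nu=\E\tr(\Sigma W)/\kappa^2$, so
that $0\le\nu\le K/\kappa^2$. Then
\begin{enumerate}
\item[$(a)$] $\|\E(P_i-P)\|+\|\E(W_i-W)\|\prec1/(n\kappa)$;
\item[$(b)$] $u^TWu=u^T(\E W)u+\Op(\delta)$;
\item[$(c)$] $\nu_i=\nu+\Op(\delta/\kappa)$, and hence
$V=\nu+\Op(\delta/\kappa)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:SM},
\[
u^T(P_i-P)u=\frac{(u^TP_ix_i)^2}{n\,d_i},\qquad
u^T(W_i-W)u=\frac{2(u^TW_ix_i)(u^TP_ix_i)}{n\,d_i}-\frac{\nu_i(u^TP_ix_i)^2}{n}.
\]
Both quantities are $\Op(1/(n\kappa))$ by \eqref{eq:quad} and
Lemma~\ref{lem:denom}, and both are bounded by $M$. By \eqref{eq:moments}, their
$L^q$ norms are $\Op(1/(n\kappa))$. This proves $(a)$, as the matrices are
symmetric. Together with \eqref{eq:burk} it proves $(b)$.

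Next, \eqref{eq:quad}, \eqref{eq:rank} and \eqref{eq:burk} give
\[
\nu_id_i^2=x_i^TW_ix_i/n=\tr(\Sigma W)+\Op(n^{-1/2})=\nu\kappa^2+\Op(n^{-1/2}).
\]
Also $\nu_i|d_i^2-\kappa^2|\le M(1+\kappa/d_i)|d_i-\kappa|\prec n^{-1/2}$. Thus
$(\nu_i-\nu)\kappa^2\prec n^{-1/2}$, which is $(c)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ridge}}

The bounds on $\kappa$ are in Lemma~\ref{lem:det}. We must show that
$B-\cB(\lambda)\prec\delta$ and $V-\cV(\lambda)\prec\delta/\kappa$; the values
$n<n_0$ are absorbed in $C$. If $\delta>1$ both claims are immediate, because
$B\le M$, $V\prec1/\kappa$, and $\rho\le K$ by \eqref{eq:lower}. So let
$\delta\le1$. Then $\nu_i\prec1/\kappa$ and Lemma~\ref{lem:conc}$(c)$ give
$1+\nu\prec1/\kappa$.

Apply \eqref{eq:first} and \eqref{eq:second} to nonrandom unit vectors $u$ and
$w$, and replace $1/d_i$ by $1/\kappa$ and $\nu_i$ by $\nu$. By
Lemmas~\ref{lem:denom} and~\ref{lem:conc}$(c)$, and by \eqref{eq:quad},
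\begin{align*}
u^T(I-P)w-\frac1n\sum_{i=1}^n u^T\frac{P_i}{\kappa}\,x_ix_i^Tw
&\prec\delta/\kappa,\\
u^T(P\Sigma-W)w-\frac1n\sum_{i=1}^n u^T\Big(\frac{W_i}{\kappa}-\nu P_i\Big)x_ix_i^Tw
&\prec\delta/\kappa .
\end{align*}
The left sides have no random denominators, and their $L^q$ norms are at most
$K_q/\kappa^2$. So \eqref{eq:moments} allows us to take expectations. By
independence, this replaces $x_ix_i^T$ by $\Sigma$. By
Lemma~\ref{lem:conc}$(a)$, we may then replace $\E P_i$ and $\E W_i$ by $\E P$
and $\E W$, at a cost $\Op(1/(n\kappa^2))$. As $u$ and $w$ are arbitrary, we
obtain, in operator norm,
\[
(\E P)(I+\Sigma/\kappa)=I+\Op(\delta/\kappa),\qquad
(\E W)(I+\Sigma/\kappa)=(1+\nu)(\E P)\Sigma+\Op(\delta/\kappa).
\]
Multiply on the right by $Q$, whose norm is at most $K\kappa$. The first equation
becomes $\E P=Q+\Op(\delta)$. Since $(1+\nu)\|\Sigma Q\|\prec1$, the second
becomes
\begin{equation}
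\label{eq:EW}
\E W=(1+\nu)\,\Sigma Q^2+\Op(\delta).
\end{equation}

It remains to identify $\nu$. The last formula in \eqref{eq:BV} can be written as
\[
\lambda+\tr(\Sigma P)=\lambda(1+V)+\tr W .
\]
The left side is $\kappa+\Op(\delta)$ by Lemma~\ref{lem:denom}. On the right,
$\lambda V=\lambda\nu+\Op(\delta)$ by Lemma~\ref{lem:conc}$(c)$, and
$\tr W=\tr\E W+\Op(\delta)$ by Lemma~\ref{lem:conc}$(b)$ applied to the
coordinate vectors. With \eqref{eq:EW}, this gives
\[
\kappa=(1+\nu)\big(\lambda+\tr(\Sigma Q^2)\big)+\Op(\delta).
\]
By \eqref{eq:lower}, $1+\nu=\rho+\Op(\delta/\kappa)$. Lemma~\ref{lem:conc},
equation \eqref{eq:EW} and $\|\Sigma Q^2\|\le\kappa$ now yield
\[
V=\rho-1+\Op(\delta/\kappa),\qquad
B=\beta^TW\beta=\rho\,\beta^T\Sigma Q^2\beta+\Op(\delta),
\]
as required. \qed

\section{Proofs: Risk of min-norm regression}
\label{app:minnorm}

We deduce Theorem~\ref{thm:minnorm}. At $\lambda=0$, equation \eqref{eq:fixed}
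reads $\tr Q=\gamma-1$, which is \eqref{eq:c0} with $c_0\gamma=1/\kappa$. Since
$Q-Q^2=\Sigma Q^2/\kappa$, we have for every $\lambda$
\begin{equation}
\label{eq:rho}
\rho-1=\frac{\tr(\Sigma Q)-\tr(\Sigma Q^2)}{\lambda+\tr(\Sigma Q^2)}
=\frac{\tr(\Sigma^2Q^2)/\kappa}{\lambda+\tr(\Sigma Q^2)} .
\end{equation}
Thus $\rho=\rho_0$ at $\lambda=0$, so that $\cB(0)=\cB$ and $\cV(0)=\cV$. By
\eqref{eq:kappa}, $\lambda=\kappa[1-\tr(\Sigma(\Sigma+\kappa I)^{-1})]$ is a
continuous, strictly increasing function of $\kappa\ge\kappa(0)$. Hence $\kappa$,
$\cB(\lambda)$ and $\cV(\lambda)$ are continuous at $\lambda=0$.

Apply Theorem~\ref{thm:ridge} with $\eps/2$ in place of $\eps$, and recall that
$\kappa\ge M^{-3}$. After increasing $C$, we find that for each
$\lambda\in(0,M]$ the event
\[
\big|B_X(\hbeta_\lambda;\beta)-\cB(\lambda)\big|>\frac{\|\beta\|_2^2}{n^{1/2-\eps}}
\quad\text{or}\quad
\big|V_X(\hbeta_\lambda;\beta)-\cV(\lambda)\big|>\frac{\sigma^2}{n^{1/2-\eps}}
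\]
has probability at most $Cn^{-D}$. Fix $n$ and let $\lambda\to0$ along a
sequence. For every $X$, the left sides converge to the errors in
Theorem~\ref{thm:minnorm}. If one of the bounds of that theorem fails, the event
therefore occurs for all small $\lambda$. Fatou's lemma completes the proof. \qed

\section{Equivalence of the ridge formulas}
\label{app:formulas}

\citet[Definition~2]{hastie} state their predictions through the Stieltjes
transform $m$ that solves
$m(z)=\int[s(1-\gamma-\gamma zm(z))-z]^{-1}d\hH_n(s)$. With
$b=1-\gamma+\gamma\lambda m(-\lambda)$, their bias and variance are
\[
\lambda^2\|\beta\|_2^2(1+\gamma m_1)\int\frac{s\,d\hG_n(s)}{(\lambda+bs)^2}
\quad\text{and}\quad
\sigma^2\gamma\big(1-\gamma+\gamma\lambda^2m'(-\lambda)\big)
\int\frac{s^2\,d\hH_n(s)}{(\lambda+bs)^2},
\]
where
\[
m_1=\frac{b\int s^2(\lambda+bs)^{-2}\,d\hH_n(s)}
{1+\gamma\lambda\int s(\lambda+bs)^{-2}\,d\hH_n(s)} .
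\]
The number $b/\lambda$ is the companion Stieltjes transform at $-\lambda$, so it
is positive. The equation for $m(-\lambda)$ is then \eqref{eq:fixed} with
$\kappa=\lambda/b$, and $\lambda(\lambda I+b\Sigma)^{-1}=Q$. By \eqref{eq:rho},
$\gamma m_1=\rho-1$, so their bias is $\cB(\lambda)$. Differentiating the formula
for $\lambda$ in Appendix~\ref{app:minnorm} gives
$d\lambda/d\kappa=1-\tr(\Sigma^2Q^2)/\kappa^2=1/\rho$. Therefore
\[
1-\gamma+\gamma\lambda^2m'(-\lambda)
=-\lambda^2\frac{d}{d\lambda}\Big(\frac1\kappa\Big)=\frac{\lambda^2\rho}{\kappa^2},
\]
and their variance is
$\sigma^2\rho\tr(\Sigma^2Q^2)/\kappa^2=\sigma^2(\rho-1)=\cV(\lambda)$.

\end{document}
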